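\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{defn}{Definition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{prop}{Proposition}[subsection]

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}

\title{Optimal label complexity for uncertainty sampling with support vector machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
A standard heuristic in active learning fits a support vector machine, requests the label of the pool point closest to its decision boundary, and repeats. It was proposed in 2000 as a substitute for bisection of the version space, but the known proofs of exponential convergence concern other algorithms. We analyse the heuristic without modification, for noiseless homogeneous halfspaces in $\RR^d$. The covariates may be uniform on the sphere or follow any isotropic sub-Gaussian log-concave law.
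\\
We show that it reaches error $\varepsilon$ after $O(d\log(1/\varepsilon))$ labels, from a pool of $O(d/\varepsilon)$ points. Both orders are optimal among all algorithms. The label bound holds in all sufficiently large dimensions for $\varepsilon\geq\exp(-e^{cd})$, and the pool bound for $\varepsilon\geq\exp(-e^{\sqrt d})$. The same conclusions hold for logistic regression with a loose norm constraint. The main step is to prove that the diameter of the version space remains bounded by a constant multiple of the margin.

\tableofcontents

\section{Introduction}
We consider pool-based active learning of a linear classifier. The learner sees independent points $X_1,\ldots,X_N$ with law $\mu$ on $\RR^d$. The label of a point $x$ is $\sign\ip{w^*}{x}$, where $w^*$ is a fixed unknown unit vector, and is revealed only on request. The goal is to find, with few requests, a vector $w$ with small error
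\[
\err(w):=\mu\{x:\sign\ip{w}{x}\neq\sign\ip{w^*}{x}\}.
\]

Before round $t$, the learner knows the labelled points $(x_s,y_s)$, $s<t$. Put $a_s:=y_sx_s$. The \emph{version space} and the \emph{margin} are
\begin{equation}\label{eq_margin}
V_t:=\{w\in\RR^d:\ip{w}{a_s}\geq0\text{ for all }s<t\},\qquad
\gamma_t:=\max_{\|w\|=1}\min_{s<t}\ip{w}{a_s},
\end{equation}
with $\gamma_1:=\infty$. The maximizer is the hard-margin support vector machine (SVM). \emph{Uncertainty sampling} computes a unit vector $w_t$ from the labelled points and then queries
\begin{equation}\label{eq_query}
x_t:=\text{the unlabelled pool point which minimizes }|\ip{w_t}{x}|.
\end{equation}
The first vector $w_1$ is fixed arbitrarily. The principle is due to \citet{lewis}. Its SVM version, known as \emph{Simple Margin}, was introduced by \citet{campbell}, \citet{schohn} and \citet{tong}. It uses no knowledge of $\mu$ or of the target accuracy and has no tuning parameter.

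Tong and Koller motivated the rule by the hope that each query roughly halves the version space. This suggests that $O(d\log(1/\varepsilon))$ labels give error $\varepsilon$, whereas passive learning needs order $d/\varepsilon$. To our knowledge, it has remained open whether the rule achieves this, even for the uniform distribution on the sphere. We prove that it does.

\subsection{Problems of uncertainty sampling}

\subsubsection{The queries need not bisect}
For covariates of equal length, the SVM is the centre of the largest spherical cap in $V_t$. If $V_t$ is long and thin, this centre may lie near one end, and a hyperplane through it then removes little volume. The classifiers could creep towards $w^*$ in small steps while the version space becomes ever thinner. The algorithm has no safeguard against this, so we have to show that it does not happen.

\subsubsection{Dependent data}
The classifier changes after every label, and each query is almost orthogonal to the current classifier. There is thus no batch of independent labelled points to which a Vapnik--Chervonenkis bound could be applied. Moreover, each query reveals that a slab contains no further pool points, which changes the law of all later queries.

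\subsection{Related results}
Exponential convergence is known for several other algorithms. Query by committee samples from the version space \citep{freund}. The modified perceptron of \citet{dasgupta} uses a reflection update and an adaptive query threshold. The margin-based algorithm of \citet{bbz} labels random batches from bands whose widths follow a prescribed schedule. For it, \citet{balcanlong} proved the label bound
\[
O\big((d+\log(1/\delta)+\log\log(1/\varepsilon))\log(1/\varepsilon)\big)
\]
with probability $1-\delta$, under every isotropic log-concave law. These proofs rely on the particular sampling schemes and do not apply to \eqref{eq_query}. \citet{gonen} point out that none of the heuristics of Tong and Koller provably follows the bisection policy, and replace them by randomized volume estimation.

The theory of uncertainty sampling itself mostly concerns variants. \citet{mussmanna} study a two-stage version asymptotically, and \citet{mussmannb} interpret uncertainty sampling as preconditioned stochastic gradient descent on the zero-one loss. \citet{raj} analyse a randomized streaming version with gradient updates. They obtain error $O(1/n)$ after $n$ unlabelled points when the classes are separated by a gap. \citet{cuilu} give sharp high-dimensional asymptotics for two successive fits. \citet{tifrea} prove that a two-stage version can be worse than passive learning when the number of labels is much smaller than $d$. Our bound becomes informative only after a constant multiple of $d$ labels, so there is no conflict.

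For lower bounds, every algorithm needs $\Omega(d\log(1/\varepsilon))$ labels \citep{kulkarni,balcanlong}. It also needs $\Omega(d/\varepsilon)$ pool points, even if it labels all of them \citep{long,balcanlong}. Both statements hold on the sphere and for isotropic log-concave laws.

\subsection{Outline}
Section \ref{sec_main} states the results and describes the proof. Section \ref{sec_geo} introduces a class of query processes and the basic estimates for them. Section \ref{sec_shell} bounds the time which the classifiers spend at a given distance from $w^*$. Section \ref{sec_dual} shows that the dual weights of the SVM are spread over many points. Section \ref{sec_proofs} combines these two facts and transfers the conclusion to a finite pool. Appendix \ref{sec_app} verifies our assumption for the examples.

\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm and $X$ has law $\mu$.
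\item For unit vectors, $\sn(u,v):=(1-\ip{u}{v}^2)^{1/2}$ is the sine of their angle.
\item $\Pi_t$ is the orthogonal projection onto $w_t^\perp$. We write $\sigma_t(w):=\|\Pi_tw\|$ and $\delta_t:=\sigma_t(w^*)$.
\item $D_t:=\sup\{\|v\|:v\perp w^*,\ w^*+v\in V_t\}$ is the radius of the version space around $w^*$. Both $D_t$ and $\gamma_t$ are nonincreasing.
\item For a unit vector $w$ and $o>0$, the \emph{slab law} $\mu_{w,o}$ is the law of $X$ given $|\ip{w}{X}|\leq o$.
\item $\mathcal F_t$ is the history up to and including round $t$. We write $\PP_t$ and $\EE_t$ for probability and expectation given $\mathcal F_{t-1}$.
\item A random set of rounds $I$ is \emph{predictable} if $\{t\in I\}\in\mathcal F_{t-1}$ for all $t$. The first $n$ elements of a predictable set again form a predictable set.
\item $C$ and $c$ are positive constants which depend only on the numbers $\kappa$ and $\alpha$ defined below. They may change between lines.
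\end{itemize}

\section{Main results}\label{sec_main}

\subsection{The label complexity}
\subsubsection{Statement of the result}

\begin{defn}\label{def_regular}
Let $d\geq3$ and $\kappa\geq1$. The law $\mu$ is \emph{$\kappa$-regular} if:
\begin{itemize}
\item[(R1)] For all orthonormal $e_1,e_2,e_3$, the vector $(\ip{e_i}{X})_{i\leq3}$ has a density $f$ with
\[
\kappa^{-1}1\{\|z\|\leq1/\kappa\}\leq f(z)\leq\kappa\exp(-\|z\|^2/\kappa).
\]
\item[(R2)] Every slab law gives mass at most $\kappa e^{-d/\kappa}$ to $\{x:\|x\|<\sqrt d/\kappa\}$.
\end{itemize}
\end{defn}

This holds with $\kappa$ independent of $d$ for the uniform law on the sphere of radius $\sqrt d$ (for $d\geq10$), and for isotropic log-concave laws with bounded sub-Gaussian constant, such as the standard Gaussian and the uniform law on a cube. See Lemma \ref{lem_examples}. Simple Margin is unaffected by a rescaling of all covariates.

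We allow approximate maximizers in \eqref{eq_margin}.

\begin{defn}
Let $\alpha\in(0,1]$. An \emph{$\alpha$-margin learner} is a measurable rule which, for $t\geq2$, maps the labelled points to a unit vector $w_t$ that is a nonnegative combination of $a_1,\ldots,a_{t-1}$ and satisfies $\min_{s<t}\ip{w_t}{a_s}\geq\alpha\gamma_t$.
\end{defn}

The SVM is a $1$-margin learner, see \eqref{eq_dual}.

\begin{thm}\label{thm_main}
Let $\mu$ be $\kappa$-regular and run \eqref{eq_query} with an $\alpha$-margin learner. There are $C,c>0$, depending only on $\kappa$ and $\alpha$, such that the following holds for every $w^*$ and every $\varepsilon\in(0,1/2)$. With probability at least
\begin{equation}\label{eq_prob}
1-Ce^{-cd}\log(1/\varepsilon)-C\,\frac{d+\sqrt d\log\log(2/\varepsilon)}{N\varepsilon},
\end{equation}
we have, simultaneously for all $t\leq N$,
\[
\sup_{w\in V_t\setminus\{0\}}\err(w)\leq\max\{\varepsilon,\ Ce^{-ct/d}\}.
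\]
In particular, $\err(w_t)\leq\varepsilon$ after $O(d\log(1/\varepsilon))$ labels and in all later rounds.
\end{thm}

Take $\varepsilon$ to be a large multiple of $d/N$. For large $d$ and $Cd\leq N\leq\exp(e^{\sqrt d})$, the theorem says that with probability $0.99$, Simple Margin reaches error $O(d/N)$ after $O(d\log(N/d))$ labels. This is the best order of error attainable by labelling the entire pool.

The bound \eqref{eq_prob} is informative when $d$ exceeds a constant and $\log\log(1/\varepsilon)$ is at most a small multiple of $d$. Up to constants, this is also the range of $\varepsilon$ in which the bound of \citet{balcanlong} equals $O(d\log(1/\varepsilon))$. We make no claim about the limit $\varepsilon\to0$ at fixed $d$, or about noisy labels. The constants produced by the proof are very large.

\subsubsection{Idea of the proof}
We show by induction that $D_t$ is at most of order $L\gamma_t$, for a large constant $L$. Given this, the margin halves every $O(d)$ rounds, and the theorem follows.

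Suppose that the version space contains a point $w'$ at distance $L\gamma$ from $w^*$ when the margin is about $\gamma$. By duality, the SVM puts half of its dual weight on queries which are within $O(\gamma)$ of both hyperplanes $(w^*)^\perp$ and $(w')^\perp$. Proposition \ref{prop_spread} shows that these weights are spread out, so there are nearly $d$ such queries, up to a factor of order $(\log\log L)^2$. The same holds at each of many preceding scales of the margin. We obtain a contradiction by showing that at one of these scales there are far fewer.

If $w_t$ is much closer to $w^*$ than $w'$ is, then $x_t$ is unlikely to be close to $(w')^\perp$. For the other rounds we use that $x_t$ is within $\gamma$ of $(w^*)^\perp$ with probability $O(\gamma/\delta_t)$. So we need the number of rounds with $\delta_t\approx K\gamma$ to be much smaller than $Kd$. This is Proposition \ref{prop_shell}, the central step. Each classifier is consistent with the earlier queries, and this forces the classifiers of these rounds to lie near one arc. Many points near an arc form close pairs at every dyadic scale. Each such pair gives the earlier query a chance to violate the margin of the later classifier. Summing over the scales gains a factor $\log K$, at the price of a factor $\log\log L$.

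Up to this point we work with queries drawn from almost intact slabs. At the end we show that the slabs emptied by earlier queries cover only a small part of the current one.

\subsection{A consequence for logistic regression}
The labelled points are separable, so the logistic loss needs a constraint in order to have a minimizer.

\begin{cor}\label{cor_logistic}
Let $\Theta\geq N^3$. For $t\geq2$, let $w_t$ be the direction of a minimizer of
\[
\sum_{s<t}\log\big(1+\exp(-y_s\ip{\theta}{x_s})\big)\quad\text{over }\|\theta\|\leq\Theta.
\]
If $\mu$ is $\kappa$-regular, the conclusion of Theorem \ref{thm_main} holds with constants depending only on $\kappa$.
\end{cor}

Here \eqref{eq_query} selects the point whose fitted probability is closest to $1/2$. The proof is in Section \ref{sub_logistic}.

\section{Geometry \& admissible queries}\label{sec_geo}

\subsection{Angles and margins}
For unit vectors, $\sn(u,v)$ is the operator norm of $uu^T-vv^T$, so it satisfies the triangle inequality. Moreover,
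\[
\sn(u,v)\leq\min_\pm\|u\pm v\|\leq\sqrt2\sn(u,v),\qquad\sigma_t(u)=\sn(w_t,u).
\]
Almost surely $\ip{w^*}{a_s}>0$ for all $s$. Hence $\gamma_t>0$, and $\ip{w_t}{w^*}\geq0$ for $t\geq2$. The sign of $w_1$ does not affect the first query, so we may assume this for $t=1$ as well. Thus
\begin{equation}\label{eq_polar}
w_t=(1-\delta_t^2)^{1/2}w^*+\delta_tu_t,\qquad u_t\perp w^*,\quad\|u_t\|=1.
\end{equation}
By the minimax theorem, for $t\geq2$,
\begin{equation}\label{eq_dual}
\gamma_t=\min\Big\{\Big\|\sum_{s<t}\lambda_sa_s\Big\|:\lambda_s\geq0,\ \sum_{s<t}\lambda_s=1\Big\},
\end{equation}
and the SVM is the direction of the minimizing combination.

The set $V_t$ is a convex cone which contains $w^*$ and, for $t\geq2$, excludes $-w^*$. If $D_t<\infty$, each of its nonzero elements therefore makes an angle of at most $\arctan D_t$ with $w^*$. Integrating (R1) over a wedge gives a constant $C_0\geq1$ with
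\begin{equation}\label{eq_err}
\delta_t\leq D_t,\qquad\sup_{w\in V_t\setminus\{0\}}\err(w)\leq C_0D_t.
\end{equation}

\subsection{Admissible query processes}
We fix an integer $R$, sufficiently large in terms of $\kappa$ and $\alpha$. In Sections \ref{sec_geo}--\ref{sec_proofs}, \emph{the constants $C,c$ do not depend on $R$}. Constants which may depend on $R$ are written $C_R,c_R$. We may assume $d\geq R$, since otherwise \eqref{eq_prob} can be made negative. Set
\begin{gather*}
\ell:=R^4,\qquad L:=2^\ell,\qquad M:=\ell^3,\qquad m:=L^2d,\qquad\eta:=L^{-2},\\
J:=\ell+\lceil\log_2(C_0/\varepsilon)\rceil,\qquad g:=2^{-J},\qquad\bar o:=\eta g,\qquad T_*:=mJ.
\end{gather*}
We will follow the algorithm until its margin falls below $g$.

\begin{defn}
An infinite adapted sequence $(x_t)_{t\geq1}$, labelled by $w^*$ and with $w_t$ given by an $\alpha$-margin learner, is \emph{admissible} if the law $Q_t$ of $x_t$ given $\mathcal F_{t-1}$ satisfies $Q_t\leq(1+\eta)Q_t^\circ$, where $Q_t^\circ$ is a mixture of the slab laws $\mu_{w_t,o}$, $0<o\leq\bar o$.
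\end{defn}

By taking complements, $Q_t(E)\geq Q_t^\circ(E)-\eta$ for every event $E$. Until the end of Section \ref{sub_diam}, the sequence of queries is assumed to be admissible.

Let $h_t(w)$ be the distance from $w$ to the span of $w_t$ and $w^*$ if $\delta_t\geq g$, and let $h_t(w):=0$ otherwise. Both $h_t$ and $\sigma_t$ are $1$-Lipschitz, and $h_t\leq\sigma_t$.

\begin{lem}\label{lem_one}
Let $v,w$ and $b>0$ be $\mathcal F_{t-1}$-measurable, with $\|v\|\leq1$. Put $c_0:=1/(2\kappa)$.
\begin{itemize}
\item[(i)] We have
\[
\EE_t\big[1\{|\ip{w}{x_t}|\leq b\}\exp(c_0\ip{v}{x_t}^2)\big]\leq C\min\{1,b/\sigma_t(w)\}.
\]
The same bound holds under each $\mu_{w_t,o}$ with $o\leq\bar o$. In particular, $\EE_t\exp(c_0\ip{v}{x_t}^2)\leq C$.
\item[(ii)] If $\|w\|=1$ and $b\geq\alpha g/2$, then
\[
\PP_t[\ip{w}{a_t}<b]\geq c\,\frac{b+h_t(w)}{b+\sigma_t(w)}-C\eta.
\]
\end{itemize}
\end{lem}

\begin{proof}
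It suffices to treat a slab law. Write $\sigma=\sigma_t(w)$ and $h=h_t(w)$. Let $w_t,e_2,e_3$ be orthonormal, put $Z_i:=\ip{e_i}{X}$, and condition on the value of $\ip{w_t}{X}\in[-\bar o,\bar o]$. Since $\bar o\leq1/(2\kappa)$, (R1) shows that the conditional density of $Z=(Z_2,Z_3)$ lies between $c1\{\|z\|\leq1/(2\kappa)\}$ and $C\exp(-\|z\|^2/\kappa)$.

For (i), choose $e_2,e_3$ such that $\Pi_tw=\sigma e_2$ and $v$ is in the span of $w_t,e_2,e_3$. The event confines $Z_2$ to an interval of length $2b/\sigma$, and $\ip{v}{X}^2\leq1+\|Z\|^2$. Integration gives the claim.

For (ii), note that $\bar o\leq b/2$. With the same $e_2$, the event $\sigma|Z_2|<b/2$ implies $|\ip{w}{X}|<b$ and has probability at least $cb/(b+\sigma)$. If $h>0$, we also consider $e_2:=\Pi_tw^*/\delta_t$ and choose $e_3$ such that $\Pi_tw=pe_2+he_3$, where $|p|\leq\sigma$. Let $q:=1/(8\kappa)$. On the event
\[
\eta<Z_2<qh/\sigma,\qquad-2q<Z_3<-q,
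\]
we have $\ip{w^*}{X}>g\eta-\bar o=0$ and $\ip{w}{X}\leq\bar o<b$. This event has probability at least $ch/\sigma-C\eta$. Averaging the two lower bounds proves (ii).
\end{proof}

\subsection{Concentration along the queries}
We repeatedly use Ville's inequality: a nonnegative supermartingale started at $1$ stays below $e^\xi$ at all times with probability at least $1-e^{-\xi}$. We also use that, for $\zeta\leq\rho$, a subset of a ball of radius $\rho$ in $\RR^d$ contains a $\zeta$-net with at most $(3\rho/\zeta)^d$ points; see \citet[Chapter 4]{vershynin}.

\begin{lem}\label{lem_count}
Let $E_t\in\mathcal F_t$ and $\xi,\theta>0$. Each of the following holds for all $T$ simultaneously, with probability at least $1-e^{-\xi}$:
\begin{align}
\theta\sum_{t<T}1_{E_t}&\leq e^\theta\sum_{t<T}\PP_t[E_t]+\xi,\label{eq_upper}\\
\sum_{t<T}\PP_t[E_t]&\leq2\sum_{t<T}1_{E_t}+2\xi.\label{eq_lower}
\end{align}
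\end{lem}

\begin{proof}
We have $\EE_t\exp(\theta1_{E_t})\leq\exp(e^\theta\PP_t[E_t])$ and $\EE_t\exp(-1_{E_t})\leq\exp(-\PP_t[E_t]/2)$. Apply Ville's inequality.
\end{proof}

\begin{lem}\label{lem_op}
Let $d\leq n\leq n'$ be integers and let $I$ be predictable with $|I|\leq n'$. With probability at least $1-e^{-d}$, for all unit $v$ and all $G\subset I$ with $|G|\leq n$,
\[
\sum_{t\in G}\ip{v}{x_t}^2\leq Cn\log(en'/n).
\]
\end{lem}

\begin{proof}
Number the elements of $I$ in increasing order. A fixed choice of $n$ numbers from $\{1,\ldots,n'\}$ defines a predictable set $G$. For fixed $v$, Lemma \ref{lem_one}(i) gives $\EE\exp(c_0\sum_{t\in G}\ip{v}{x_t}^2)\leq C^n$. Apply Markov's inequality and a union bound over at most $(en'/n)^n$ choices and over a $1/2$-net of the sphere. Passing from the net to the sphere costs a factor $4$.
\end{proof}

This lemma with $I=\{t\}$ and $n=n'=d$, together with (R2), shows that with probability at least $1-CT_*e^{-cd}$,
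\begin{equation}\label{eq_norms}
\sqrt d/\kappa\leq\|x_t\|\leq C\sqrt d\qquad\text{for all }t\leq T_*.
\end{equation}

The next lemma says that the classifiers do not cluster at scales below the margin.

\begin{lem}\label{lem_cluster}
Let $n\geq d$ be an integer and $\gamma\geq g$. Let $I$ be predictable, with $|I|\leq n$ and $\gamma_t\geq\gamma$ for $t\in I$. With probability at least $1-2e^{-d}$, for all unit $w$ and all $\rho>0$,
\[
\#\{t\in I:\sigma_t(w)\leq\rho\}\leq1+Cn\rho^2/\gamma^2.
\]
\end{lem}

\begin{proof}
For $s\leq t$, let $v_{s,t}$ be the direction of $\Pi_tw_s$, or $0$ if this vector vanishes. It is $\mathcal F_{t-1}$-measurable. By Lemma \ref{lem_op}, Lemma \ref{lem_one}(i) and a union bound over the position of $s$ in $I$, with the stated probability,
\[
\sum_{t\in I}\ip{v}{x_t}^2\leq Cn\ \text{ for all unit }v,\qquad
\sum_{t\in I,\,t\geq s}\ip{v_{s,t}}{x_t}^2\leq Cn\ \text{ for all }s\in I.
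\]
Let $G$ be the set to be counted, with first element $s$ and last element $T$. Since $\sn(w_s,w_T)\leq2\rho$, we can write $w_T=\pm w_s+\rho'v$ with $0\leq\rho'\leq3\rho$ and $\|v\|=1$. For $t\in G\setminus\{T\}$ we have $\sigma_t(w_s)\leq2\rho$, so
\[
\alpha\gamma\leq\ip{w_T}{a_t}\leq3\rho|\ip{v}{x_t}|+2\rho|\ip{v_{s,t}}{x_t}|+\bar o.
\]
Subtract $\bar o\leq\alpha\gamma/2$, square and sum over $t$.
\end{proof}

\section{Counting the queries in a shell}\label{sec_shell}

\subsection{A local uniform bound}
If a vector has a large margin on a set of queries, the expected number of margin violations cannot have been large. The bound improves when the vector is known in advance to lie in a small ball.

\begin{lem}\label{lem_local}
Fix $\rho\geq\gamma\geq g$. Let $I$ be predictable with $|I|\leq m$, and let $z$ be a random vector which is determined before the first query in $I$ is drawn. With probability at least $1-2e^{-d}$, the following holds for all $T$ and all unit $w$ with $\|w-z\|\leq\rho$. If $\ip{w}{a_t}\geq\alpha\gamma$ for all $t\in I$ with $t<T$, then
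\[
\sum_{t\in I,\,t<T}\frac{\gamma+h_t(w)}{\gamma+\sigma_t(w)}\leq Cd\log(\ell\rho/\gamma).
\]
\end{lem}

\begin{proof}
Use Lemma \ref{lem_op} with $n=d$ and $n'=m$. On its event, for a constant $C_1\geq1$ and every unit $v$, fewer than $d$ rounds $t\in I$ have $|\ip{v}{x_t}|>C_1\sqrt\ell$.

Let $\zeta:=\alpha\gamma/(2C_1\sqrt\ell)$ and take a $\zeta$-net of the unit vectors within distance $\rho$ of $z$. For each net point $w^\circ$, apply \eqref{eq_lower} to the events $\{t\in I,\ \ip{w^\circ}{a_t}<\alpha\gamma/2\}$, with $\xi=d\log(3\rho/\zeta)+d$.

If $w$ is as in the statement and $\|w-w^\circ\|\leq\zeta$, fewer than $d$ of these events occur before $T$. Lemma \ref{lem_one}(ii) therefore gives
\[
\sum_{t\in I,\,t<T}\frac{\gamma+h_t(w^\circ)}{\gamma+\sigma_t(w^\circ)}\leq C(d+\xi+\eta m)\leq Cd\log(\ell\rho/\gamma).
\]
Since $\zeta\leq\gamma/2$, replacing $w^\circ$ by $w$ multiplies each term by at most $3$.
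\end{proof}

\subsection{The logarithmic gain}

\begin{prop}\label{prop_shell}
Fix $g\leq\gamma\leq r\leq1$ with $K:=r/\gamma\leq4L$. With probability at least $1-C_Rde^{-d}$,
\begin{equation}\label{eq_crude}
\#\{t:\delta_t\leq r,\ \gamma_t\geq\gamma\}\leq CKd\ell,
\end{equation}
and, if $K\geq\sqrt L$,
\begin{equation}\label{eq_sharp}
\#\{t:r/2<\delta_t\leq r,\ \gamma_t\geq\gamma\}\leq CKd\,\frac{\log\ell}{\ell}.
\end{equation}
\end{prop}

The last step of the proof is a discrete form of the classical fact that every probability measure on a segment has infinite Riesz $1$-energy; see \citet[Chapter 8]{mattila}.

\begin{proof}
Let $I$ consist of the first $m$ elements of the set in \eqref{eq_crude}, or of all of them if there are fewer. Apply Lemma \ref{lem_local} with $z=w^*$ and $\rho=2r$. For $T\in I$, the vector $w_T$ satisfies its hypotheses, and $\sigma_t(w_T)\leq2r$ for $t\in I$. Hence
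\begin{equation}\label{eq_first}
\sum_{t\in I,\,t<T}\big(\gamma+h_t(w_T)\big)\leq Crd\ell\qquad\text{for all }T\in I.
\end{equation}
Taking $T=\max I$ gives $|I|\leq CKd\ell$. This is less than $m$ for large $R$. So $I$ is the whole set, and \eqref{eq_crude} holds.

Let $G\subset I$ be the set in \eqref{eq_sharp} and put $n:=|G|$. We may assume $n\geq Kd/\ell$.

\paragraph{Step 1: Half of the classifiers lie near an arc.}
Let $T:=\max G$. For $t\in G$ we have $\delta_t\geq g$, so \eqref{eq_polar} gives $h_t(w_T)=\delta_T\sn(u_t,u_T)$. As $\delta_T>r/2$, \eqref{eq_first} implies $\sum_{t\in G}\sn(u_t,u_T)\leq Cd\ell$. Thus there is $G'\subset G$, with $n':=|G'|\geq n/2$, on which $\sn(u_t,u_T)\leq C\ell^2/K$.

Let $s:=\min G'$. By the triangle inequality, $\sn(u_t,u_s)\leq C\ell^2/K$ for $t\in G'$. So, for a constant $C_2\geq1$, each $w_t$ with $t\in G'$ is within distance $\rho_0:=C_2\ell^2\gamma$ of the arc
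\[
\Gamma_s:=\{w^*\cos\varphi+u_s\sin\varphi:|\varphi|\leq\arcsin r\}.
\]
This arc has length at most $\pi r$.

\paragraph{Step 2: An upper bound for the energy.}
The round $s$ depends on later data, so we treat every candidate. For each $k\leq m$, let $s(k)$ be the $k$-th element of $I$, if it exists. The arc $\Gamma_{s(k)}$ is determined before query $s(k)$ is drawn, and has a $\gamma$-net with at most $5K$ points. Apply Lemma \ref{lem_local} to $I\cap[s(k),\infty)$, with each of these points as $z$ and with $\rho=2\rho_0$. The total failure probability is at most $10mKe^{-d}$. Since $\log(2\ell\rho_0/\gamma)\leq C\log\ell$, summing the resulting bounds over $w=w_{t'}$, $t'\in G'$, gives
\begin{equation}\label{eq_energy}
\mathcal E:=\sum_{t,t'\in G',\ t<t'}\frac{\gamma}{\gamma+\|w_t-w_{t'}\|}\leq Cn'd\log\ell.
\end{equation}

\paragraph{Step 3: A lower bound for the energy.}
Consider the scales $\rho=2^q\rho_0\leq r$, $q=0,1,\ldots$. Since $K\geq\sqrt L$, there are at least $\ell/4$ of them for large $R$. For each scale, cut $\Gamma_s$ into at most $5r/\rho$ pieces of length at most $\rho$, and assign each $w_t$, $t\in G'$, to a nearest piece. Two vectors assigned to the same piece are within distance $3\rho$. By the Cauchy--Schwarz inequality, the number of such pairs is at least
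\[
\frac12\Big(\frac{n'^2\rho}{5r}-n'\Big)\geq\frac{n'^2\rho}{20r},
\]
because $n'\rho/r\geq d\ell/2\geq10$. For any $x\geq0$, the sum of $(\gamma/\rho)1\{x\leq3\rho\}$ over these scales is at most $2\gamma/\max\{\rho_0,x/3\}\leq8\gamma/(\gamma+x)$. Therefore
\[
8\mathcal E\geq\sum_\rho\frac\gamma\rho\cdot\frac{n'^2\rho}{20r}\geq\frac{n'^2\ell}{80K}.
\]
Comparison with \eqref{eq_energy} proves \eqref{eq_sharp}.
\end{proof}

\section{The spread of the dual weights}\label{sec_dual}

\subsection{A bound on their Euclidean norm}
We show that a short convex combination of the $a_t$ must use many of them. We split the weights into a sparse and a flat part, as is customary in compressed sensing \citep{candes}. Since the queries are dependent, the sparse part is handled with a supermartingale.

\begin{prop}\label{prop_spread}
Fix $\gamma\in(0,1]$ and let $p_t:=\min\{1,\gamma/\delta_t\}$. With probability at least $1-2e^{-c_Rd}$, the following holds for every $T$ such that
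\[
\sum_{t<T}p_t\leq Md\qquad\text{and}\qquad\min_{t<T}\|x_t\|\geq\sqrt d/\kappa.
\]
If $(\lambda_t)_{t<T}$ is a probability vector with $\|\sum_t\lambda_ta_t\|\leq\gamma$, then
\[
\|\lambda\|^2\leq C(\log\ell)^2/d.
\]
\end{prop}

\begin{proof}
Put $\beta_t:=\ip{w^*}{a_t}/\gamma\geq0$. Taking the inner product with $w^*$ shows that $\sum_t\lambda_t\beta_t\leq1$. We have $e^{-\beta}=\int_0^\infty e^{-b}1\{\beta\leq b\}\,db$. So Lemma \ref{lem_one}(i) gives, for every $\mathcal F_{t-1}$-measurable $v$ with $\|v\|\leq1$,
\begin{equation}\label{eq_weighted}
\EE_t\exp\big(c_0\ip{v}{x_t}^2-\beta_t\big)\leq Cp_t.
\end{equation}
Let $k:=c_1d/\log M$, where $c_1\in(0,1)$ is chosen below. Write
\[
\lambda_t=\nu_t/k+\lambda_t',\qquad\nu_t:=\lfloor k\lambda_t\rfloor.
\]
Then $0\leq\lambda_t'\leq\min\{\lambda_t,1/k\}$, and
\begin{equation}\label{eq_nu}
\sum_t\nu_t\leq k,\qquad\sum_{t:\nu_t>0}\beta_t\leq k.
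\end{equation}

\paragraph{The flat part.}
For a fixed unit $v$, let $Y_t(v):=(|\ip{v}{x_t}|-\beta_t-\log M)_+$. By \eqref{eq_weighted}, $\EE_t\exp Y_t(v)\leq1+Cp_t/M$. Let $\mathcal N$ be a $1/2$-net of the sphere. By Ville's inequality, with probability at least $1-e^{-d}$, we have $\sum_{t<T}Y_t(v)\leq Cd$ for all $v\in\mathcal N$ and all $T$ as in the statement. Consequently,
\begin{equation}\label{eq_flat}
\Big\|\sum_t\lambda_t'a_t\Big\|\leq2\max_{v\in\mathcal N}\sum_t\lambda_t'|\ip{v}{x_t}|\leq2\Big(1+\log M+\frac{Cd}k\Big).
\end{equation}

\paragraph{The sparse part.}
For any deterministic sequence $\nu$ of nonnegative integers, let $S_t^\nu:=\sum_{s\leq t}\nu_sa_s$. Let $v_t^\nu$ be the direction of $S_{t-1}^\nu$, or $0$ if this sum vanishes. With $z:=k/(Md)<1$, define $Z_0:=1$ and
\[
Z_t:=\sum_{\nu_1,\ldots,\nu_t\geq0}\ \prod_{s\leq t:\,\nu_s>0}z\,2^{-\nu_s}\exp\big(c_0\ip{v_s^\nu}{x_s}^2-\beta_s\big).
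\]
Summing first over $\nu_t$ and using \eqref{eq_weighted}, we find $\EE_tZ_t\leq(1+Czp_t)Z_{t-1}$. By Ville's inequality, with probability at least $1-e^{-k}$, we have $Z_{T-1}\leq e^{Ck}$ for all $T$ as in the statement. This bounds each summand of $Z_{T-1}$. Hence, simultaneously for all $\nu$ satisfying \eqref{eq_nu},
\[
\Xi:=\sum_{t<T:\,\nu_t>0}\ip{v_t^\nu}{x_t}^2\leq Ck\log\frac{eMd}k\leq Cc_1d\log\frac e{c_1}\leq\frac d{64\kappa^2}.
\]
The last inequality fixes $c_1$, which depends only on $\kappa$ and $\alpha$.

Let $A^2:=\sum_{t<T}\nu_t^2\|x_t\|^2\geq d\|\nu\|^2/\kappa^2$ and $S_*:=\max_{t<T}\|S_t^\nu\|$. Expanding the squares one step at a time, we get for all $t<T$
\[
\Big|\|S_t^\nu\|^2-\sum_{s\leq t}\nu_s^2\|x_s\|^2\Big|\leq2S_*\sum_{s\leq t}\nu_s|\ip{v_s^\nu}{x_s}|\leq2S_*\|\nu\|\sqrt\Xi\leq\frac{AS_*}4.
\]
This gives first $S_*\leq2A$ and then $\|S_{T-1}^\nu\|^2\geq A^2/2\geq cd\|\nu\|^2$.

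\paragraph{Conclusion.}
For $\nu_t=\lfloor k\lambda_t\rfloor$, the hypothesis and \eqref{eq_flat} give $\|S_{T-1}^\nu\|/k\leq C\log M$. Hence $\|\nu/k\|\leq C(\log M)/\sqrt d$. Finally, $\|\lambda'\|^2\leq1/k$ and $\log M=3\log\ell$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{The margin controls the version space}\label{sub_diam}
Let $\tau_0:=1$. For $j\geq1$, define
\[
\tau_j:=\inf\{t:\gamma_t<2^{-j}\},\qquad I_j:=\{t:\tau_{j-1}\leq t<\tau_j\}.
\]
The sets $I_j$ are predictable, because $\gamma_t$ is $\mathcal F_{t-1}$-measurable.

\begin{thm}\label{thm_diam}
For an admissible sequence, with probability at least $1-C_RJe^{-c_Rd}$, the bounds \eqref{eq_norms} hold and
\[
|I_j|<m\quad(1\leq j\leq J),\qquad D_{\tau_j}\leq L2^{-j}\quad(\ell<j\leq J).
\]
In particular, $\tau_j\leq mj$ for $1\leq j\leq J$.
\end{thm}

\begin{proof}
We work on the intersection of \eqref{eq_norms}, the events of Proposition \ref{prop_shell} for all allowed powers of two $r$ and $\gamma$, the events of Proposition \ref{prop_spread} for $\gamma=2^{-1},\ldots,2^{-J}$, and the concentration events invoked in Steps 3--5 below. Each of the latter is specified by the integers $i,j$ alone. Apart from \eqref{eq_norms}, there are at most $C_RJ$ events, each with failure probability at most $C_Re^{-c_Rd}$.

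Consider the statement
\begin{equation}\label{eq_H}
\delta_t\leq2L\gamma_t\qquad\text{for all }t<\tau_j.
\end{equation}
It holds for $j=\ell+1$, as $\delta_t\leq1$. Assume it for some $j$ with $\ell<j\leq J$. For $q\leq j$ and $t\in I_q$, we then have $\gamma_t\geq2^{-q}$ and $\delta_t\leq\min\{1,4L2^{-q}\}$. So \eqref{eq_crude} gives $|I_q|\leq CLd\ell<m$, and $\tau_j\leq mj\leq T_*$.

We will show that $D_{\tau_j}\leq D:=L2^{-j}$. By \eqref{eq_err}, this implies \eqref{eq_H} for $j+1$ and completes the induction. Suppose instead that $D_{\tau_j}>D$. By convexity, there is a unit vector $u\perp w^*$ with
\[
w':=w^*+Du\in V_{\tau_j}.
\]
Note that $D\leq1/2$. Define
\[
\mathcal I:=\{j,\,j-R,\,\ldots,\,j-(R^2-1)R\},\qquad r_0:=2^{-R^3}D.
\]
For $i\in\mathcal I$, we have $i-R\geq1$ and $\sqrt L\leq L2^{-2R^3}\leq2^ir_0\leq L2^{-R^3}$.

\paragraph{Step 1: Sums over shells.}
Let $1\leq i\leq j$ and let $r\in(2^{-i},1]$ be a power of two. By \eqref{eq_H}, a round $t<\tau_i$ with $r/2<\delta_t\leq r$ has $\gamma_t\geq\max\{2^{-i},r/(4L)\}$. Apply Proposition \ref{prop_shell} with $K=\min\{2^ir,4L\}$. The sum of $2^{-i}/\delta_t$ over these rounds is at most
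\[
Cd\ell\min\{1,4L/(2^ir)\}.
\]
If $2^ir\geq\sqrt L$, the factor $\ell$ can be replaced by $(\log\ell)/\ell$. By \eqref{eq_crude} with $K=1$, at most $Cd\ell$ rounds $t<\tau_i$ have $\delta_t\leq2^{-i}$. Summing over $r$ yields
\begin{align}
\sum_{t<\tau_i}\min\{1,2^{-i}/\delta_t\}&\leq Cd\ell^2\leq Md&&(1\leq i\leq j),\label{eq_all}\\
\sum_{t<\tau_i,\ \delta_t>r_0}2^{-i}/\delta_t&\leq CdR^3\frac{\log\ell}\ell=Cd\,\frac{\log\ell}R&&(i\in\mathcal I).\label{eq_outer}
\end{align}

\paragraph{Step 2: Many queries are close to both hyperplanes.}
For $i\in\mathcal I$, let
\[
B_i:=\{t<\tau_i:\ip{w^*}{a_t}+\ip{w'}{a_t}\leq6\cdot2^{-i}\}.
\]
Both inner products are nonnegative for $t<\tau_i$. Let $\lambda$ attain the minimum in \eqref{eq_dual} in round $\tau_i$. Since $\|w^*+w'\|\leq3$, we have $\sum_t\lambda_t\ip{w^*+w'}{a_t}\leq3\cdot2^{-i}$. Thus $\sum_{t\in B_i}\lambda_t\geq1/2$. Proposition \ref{prop_spread} applies by \eqref{eq_all} and \eqref{eq_norms}, and the Cauchy--Schwarz inequality gives
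\begin{equation}\label{eq_many}
|B_i|\geq\frac1{4\|\lambda\|^2}\geq\frac{cd}{(\log\ell)^2}\qquad\text{for every }i\in\mathcal I.
\end{equation}
We now bound $|B_i|$ from above. Every round in $B_i$ is \emph{distant} ($\delta_t>r_0$), or \emph{old} ($t<\tau_{i-R}$), or belongs to
\[
F_i:=\{t:\tau_{i-R}\leq t<\tau_i,\ \delta_t\leq r_0\}.
\]

\paragraph{Step 3: Distant rounds.}
Apply \eqref{eq_upper}, with $\theta=1$ and $\xi=d/R$, to the events $\{\delta_t>r_0,\ \ip{w^*}{a_t}\leq6\cdot2^{-i}\}$. By Lemma \ref{lem_one}(i) and \eqref{eq_outer}, $B_i$ contains at most $Cd(\log\ell)/R$ distant rounds.

\paragraph{Step 4: Old rounds.}
Let $\rho:=2^{R/2-i}$. If $\delta_t>\rho$, then $2^{-i}/\delta_t\leq2^{-R/2}\min\{1,2^{R-i}/\delta_t\}$. The argument of Step 3, now with \eqref{eq_all} for $i-R$, shows that $B_i$ contains at most $C2^{-R/2}Md+d/R$ old rounds with $\delta_t>\rho$.

By \eqref{eq_all}, the predictable set $\{t<\tau_{i-R}:\delta_t\leq2^{R-i}\}$ has at most $Md$ elements. Apply Lemma \ref{lem_cluster} to its first $Md$ elements, with $\gamma=2^{R-i}$ and $w=w^*$. It shows that at most $1+CMd2^{-R}$ old rounds have $\delta_t\leq\rho$. Since $M=R^{12}$ and $d\geq R$, the set $B_i$ contains at most $Cd/R$ old rounds.

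\paragraph{Step 5: The remaining rounds.}
The sets $F_i$, $i\in\mathcal I$, are predictable and disjoint. By \eqref{eq_crude}, $|F_i|\leq Cd\ell2^ir_0$. So their union $F$ has at most $Ld$ elements. Lemma \ref{lem_op}, applied to the first $Ld$ elements of $F$, gives
\begin{equation}\label{eq_F}
\sum_{t\in F}\ip{v}{x_t}^2\leq CLd\qquad\text{for all unit }v.
\end{equation}

Take an $L^{-2}$-net of the unit vectors orthogonal to $w^*$, with at most $(3L^2)^d$ points. For a net point $u^\circ$, put $w^\circ:=w^*+Du^\circ$. For $t\in F$ we have $|\ip{u^\circ}{w_t}|\leq\delta_t\leq D/4$, and so
\[
\sigma_t(w^\circ)\geq D(1-\delta_t^2)^{1/2}-\delta_t\geq D/2.
\]
Let $E_t$ be the event that, for some $i\in\mathcal I$, $t\in F_i$ and $|\ip{w^\circ}{x_t}|\leq7\cdot2^{-i}$. By Lemma \ref{lem_one}(i), for large $R$,
\[
\sum_t\PP_t[E_t]\leq C\sum_{i\in\mathcal I}|F_i|\frac{2^{-i}}D\leq CR^2d\ell\,2^{-R^3}\leq de^{-R^3/2}.
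\]
Use \eqref{eq_upper} with $\theta=R^3/2$ and $\xi=d\log(3L^2)+d$. Outside an event of probability $e^{-d}$, for every net point, at most $Cd\ell/R^3=CdR$ of the events $E_t$ occur.

Now choose $u^\circ$ with $\|u-u^\circ\|\leq L^{-2}$. If $t\in B_i\cap F_i$ and $E_t$ does not occur, then $D|\ip{u-u^\circ}{x_t}|>2^{-j}$, that is, $|\ip{u-u^\circ}{x_t}|>1/L$. By \eqref{eq_F}, there are at most $Cd/L$ such rounds. Hence $\sum_{i\in\mathcal I}|B_i\cap F_i|\leq CdR$. As $|\mathcal I|=R^2$, some $i\in\mathcal I$ has $|B_i\cap F_i|\leq Cd/R$.

\paragraph{Step 6: Conclusion.}
For this $i$, Steps 3--5 and \eqref{eq_many} give
\[
\frac{cd}{(\log\ell)^2}\leq|B_i|\leq Cd\,\frac{\log\ell}R.
\]
Since $\log\ell=4\log R$ and $c,C$ do not depend on $R$, this is false for large $R$.
\end{proof}

\subsection{Proof for a finite pool}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have $T_*\leq C_Rd/\varepsilon$. So we may assume $N\geq2T_*$, as otherwise \eqref{eq_prob} can be made negative.

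\paragraph{Step 1: The law of a query.}
Let $o_t:=|\ip{w_t}{x_t}|$ be the \emph{offset} of query $t$, and let
\[
\Omega_t:=\{x:|\ip{w_s}{x}|>o_s\text{ for all }s<t\},\qquad\Lambda_t:=\sum_{s<t}\frac{o_s}{\sigma_t(w_s)}.
\]
Given the first $t-1$ queries, the remaining pool points are independent with law $\mu(\cdot\mid\Omega_t)$. This follows by induction, because ties have probability zero and revealing the minimizer in \eqref{eq_query} only tells us that each other point has a larger offset. The conditional density of $x_t$ with respect to $\mu$ is therefore proportional to $\psi_t(|\ip{w_t}{x}|)1_{\Omega_t}(x)$, where
\[
\psi_t(o):=\mu\big(|\ip{w_t}{X}|>o\ \big|\ \Omega_t\big)^{N-t}.
\]
Let $Q_t^\circ$ have density proportional to $\psi_t(|\ip{w_t}{x}|)1\{|\ip{w_t}{x}|\leq\bar o\}$. Since $\psi_t$ is nonincreasing, $Q_t^\circ$ is a mixture of slab laws. By Lemma \ref{lem_one}(i), there is a constant $C_3$ with $\mu_{w_t,o}(\Omega_t^c)\leq C_3\Lambda_t$ for all $o\leq\bar o$. Suppose that
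\begin{equation}\label{eq_cover}
C_3\Lambda_t\leq\eta/2.
\end{equation}
Then the law of $x_t$, given also $o_t\leq\bar o$, is $Q_t^\circ(\cdot\mid\Omega_t)\leq(1+\eta)Q_t^\circ$. Moreover, for $o\leq\bar o$, each remaining point has offset at most $o$ with probability at least $co$. For $t\leq T_*$ this gives
\begin{equation}\label{eq_offset}
\PP_t[o_t>o]\leq e^{-cNo}\qquad(o\leq\bar o).
\end{equation}

\paragraph{Step 2: A coupling.}
We build an admissible sequence which follows the algorithm until a failure occurs. Call round $t$ \emph{live} if $t\leq T_*$, $\gamma_t\geq g$, and there has been no earlier failure.
\begin{itemize}
\item If the round is live and \eqref{eq_cover} holds, take the pool query. If its offset exceeds $\bar o$, declare a failure and replace it by a fresh draw from $Q_t^\circ(\cdot\mid\Omega_t)$.
\item Otherwise, draw $x_t$ afresh from $\mu_{w_t,\bar o}$. If the round was live, declare a failure.
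\end{itemize}
By Step 1, this sequence is admissible. Let $\tilde o_t$ be the minimum of $\bar o$ and the offset of the pool query if the pool is used in round $t$, and $0$ otherwise. Let $I_q'$ consist of the first $m$ elements of $I_q$, and put
\[
W:=m^{2/3}\sum_{q=1}^J2^q\Big(\sum_{t\in I_q'}\tilde o_t^3\Big)^{1/3}+\frac{\sqrt d}g\max_{t\leq T_*}\tilde o_t.
\]
By \eqref{eq_offset}, $\EE_t\tilde o_t^3\leq C/N^3$ and $\EE\max_{t\leq T_*}\tilde o_t\leq C\log(2T_*)/N$. Jensen's inequality yields
\begin{equation}\label{eq_W}
\EE W\leq C\,\frac{m+\sqrt d\log(2T_*)}{Ng}\leq C_R\,\frac{d+\sqrt d\log\log(2/\varepsilon)}{N\varepsilon}.
\end{equation}

\paragraph{Step 3: Earlier slabs cover little of the current one.}
Work on the event of Theorem \ref{thm_diam}, and on those of Lemma \ref{lem_cluster} for $I_q'$ and $\gamma=2^{-q}$, $q\leq J$. Then $I_q'=I_q$. We claim that $\Lambda_t\leq CW$ in every live round $t$. In such a round, $t<\tau_J$ and $o_s=\tilde o_s$ for $s<t$. Recall that $\sigma_t(w_s)=\sigma_s(w_t)$.

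For each nonempty $I_q\cap[1,t)$, order its elements by increasing $\sigma_s(w_t)$ and call the first one $s_q$. By Lemma \ref{lem_cluster}, the $(i+1)$-st element has $\sigma_s(w_t)\geq c2^{-q}\sqrt{i/m}$. By H\"older's inequality, the elements other than $s_q$ contribute to $\Lambda_t$ at most
\[
C2^q\sqrt m\Big(\sum_{i\leq m}i^{-3/4}\Big)^{2/3}\Big(\sum_{s\in I_q}\tilde o_s^3\Big)^{1/3}\leq C2^qm^{2/3}\Big(\sum_{s\in I_q}\tilde o_s^3\Big)^{1/3}.
\]

It remains to treat the rounds $s_q$. If $s<s'<\tau_q$, then by \eqref{eq_norms},
\[
\alpha2^{-q}\leq\ip{w_{s'}}{a_s}\leq\bar o+C\sqrt d\,\sigma_s(w_{s'}).
\]
So $\sn(w_s,w_{s'})\geq2c_22^{-q}/\sqrt d$ for a constant $c_2$. By the triangle inequality, at most one $s<\tau_q$ has $\sigma_s(w_t)<c_22^{-q}/\sqrt d$. Hence at most $1+J-q$ of the rounds $s_1,\ldots,s_J$ have this property. For $q=J$ none has it, as we see by taking $s'=t$. It follows that
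\[
\sum_q\frac1{\sigma_{s_q}(w_t)}\leq C\sqrt d\sum_{q=0}^J(1+J-q)2^q\leq\frac{C\sqrt d}g.
\]
Multiplying by $\max_s\tilde o_s$ proves the claim.

\paragraph{Step 4: Conclusion.}
Suppose in addition that $W\leq c\eta$, with $c$ small. By \eqref{eq_W} and Markov's inequality, all our events hold together with a probability of the form \eqref{eq_prob}. Then \eqref{eq_cover} holds in every live round, and $\max_t\tilde o_t\leq gW<\bar o$. So there is no failure. As $\tau_J\leq T_*$, the admissible sequence agrees with the algorithm in all rounds $t<\tau_J$.

Given $t\leq N$, let $j:=\min\{J,\lfloor t/m\rfloor\}$. If $j>\ell$, then $t\geq\tau_j$. By Theorem \ref{thm_diam} and \eqref{eq_err}, every nonzero $w$ in the algorithm's version space $V_t$ satisfies
\[
\err(w)\leq C_0L2^{-j}\leq\max\{\varepsilon,\ 2C_0L2^{-t/m}\}.
\]
For $j\leq\ell$ this bound is trivial. Since $m=L^2d$ and $R$ depends only on $\kappa$ and $\alpha$, the theorem follows.
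\end{proof}

\subsection{Proof of the consequence for logistic regression}\label{sub_logistic}

\begin{proof}[Proof of Corollary \ref{cor_logistic}]
Let $\theta_t$ be a minimizer. The negative gradient of the loss is a positive combination of the $a_s$. It is nonzero, because its inner product with $w^*$ is positive. So $\|\theta_t\|=\Theta$, and $\theta_t$ is a positive multiple of this combination.

Suppose that $\Theta\gamma_t\geq2\log(2t)$. Comparing with $\Theta$ times the SVM, the minimal loss is at most
\[
te^{-\Theta\gamma_t}\leq\tfrac12e^{-\Theta\gamma_t/2}\leq\log\big(1+e^{-\Theta\gamma_t/2}\big).
\]
Each summand obeys the same bound, so $\ip{w_t}{a_s}\geq\gamma_t/2$ for all $s<t$. Thus the rule which uses logistic regression when $\Theta\gamma_t\geq2\log(2t)$, and the SVM otherwise, is a $1/2$-margin learner. Theorem \ref{thm_main} applies to it.

Finally, $\gamma_t\geq\min_{i\leq N}|\ip{w^*}{X_i}|$. By (R1), the probability that this rule ever uses the SVM is at most $CN\log(2N)/\Theta\leq C/N$, which is absorbed in \eqref{eq_prob}.
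\end{proof}

\appendix
\section{Examples of regular distributions}\label{sec_app}

\subsection{The sphere and sub-Gaussian log-concave laws}
A random vector $Y$ is \emph{isotropic} if it has mean zero and identity covariance. It is \emph{$b$-sub-Gaussian} if $\EE\exp(\ip{v}{Y}^2/b^2)\leq2$ for all unit $v$. We use two published results.
\begin{itemize}
\item An isotropic log-concave density on $\RR^3$ is bounded above by an absolute constant, and bounded below by a positive absolute constant on the centred ball of radius $1/9$ \citep[Theorem 5.14]{lovasz}.
\item If $Y$ is isotropic, log-concave and $b$-sub-Gaussian in $\RR^n$, then $\PP[\|Y-y\|\leq c_b\sqrt n]\leq e^{-c_bn}$ for all $y\in\RR^n$, where $c_b>0$ depends only on $b$ \citep{paouris}.
\end{itemize}

\begin{lem}\label{lem_examples}
For $d\geq10$, the uniform law on the sphere of radius $\sqrt d$ is $\kappa$-regular with an absolute constant $\kappa$. For $d\geq3$, every isotropic, log-concave and $b$-sub-Gaussian law is $\kappa$-regular with $\kappa$ depending only on $b$.
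\end{lem}

\begin{proof}
On the sphere, the three-dimensional marginals have density $c_d(1-\|z\|^2/d)_+^{(d-5)/2}$, where $c_d$ lies between two positive absolute constants. This gives (R1), and (R2) is trivial.

In the log-concave case, constants depend only on $b$. A three-dimensional marginal density $f$ is isotropic and log-concave, so the first result gives the lower bound in (R1). For any $z$, log-concavity then gives $f\geq\sqrt{cf(z)}$ on the ball of radius $1/18$ around $z/2$. By the sub-Gaussian assumption, this ball has mass at most $C\exp(-c\|z\|^2)$. The upper bound in (R1) follows.

For (R2), let $Y$ be the projection onto $w^\perp$ of a vector with law $\mu_{w,o}$. It is log-concave. By (R1), the slab has mass at least $c\min\{o,1\}$, and every one-dimensional marginal of $Y$ has density at most $C\exp(-cz^2)$. So the eigenvalues of the covariance of $Y$ lie in $[c,C]$, and its isotropic affine image is $C$-sub-Gaussian. The second result gives $\PP[\|Y\|\leq c\sqrt d]\leq e^{-cd}$, which implies (R2).
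\end{proof}

\end{document}
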